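\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\NC}{\mathcal{NC}}

\title{Simple strategies for fast Avoider-Enforcer games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz, Krivelevich, Stojakovi\'c and Szab\'o estimated how long Avoider can
keep his graph planar, bipartite, or disconnected in the unbiased
Avoider-Enforcer game on $K_n$. We give short, self-contained proofs of their
three theorems. The main simplification concerns the connectivity and positive
minimum degree games, where one parity observation replaces the case analysis
and gives a better bound. With a little more work we show that both of these
games last $\frac12\binom{n-1}{2}+\frac12\log_3 n+O(1)$ rounds, and that their
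durations are equal. The latter answers a question of the same authors.
\end{abstract}

\section{Introduction}

Fix an increasing family $\cF$ of graphs on the vertex set of $K_n$. Two
players, Avoider and Enforcer, alternately claim one free edge of $K_n$.
Avoider begins, and he loses once the graph of his edges belongs to $\cF$.
We write $\tau_E(\cF)$ for the least $t$ such that Enforcer can force this to
happen by Avoider's $t$th move, and put $\tau_E(\cF)=\infty$ if there is no
such $t$.

This parameter was introduced by Hefetz, Krivelevich, Stojakovi\'c and
Szab\'o~\cite{HKSS}. They noted that the largest size of a graph outside $\cF$
determines it within a factor of two, and they proved much finer estimates for
three kinds of games. Anuradha, Jain, Snoeyink and Szab\'o~\cite{AJSS}
sharpened the estimate for planarity. Balogh and Martin~\cite{BM} found the
asymptotic duration of the non-$k$-colorability game, and Bar\'at and
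Stojakovi\'c~\cite{BS} treated outerplanar, diamond-free and $k$-degenerate
graphs.

Our aim is to prove the theorems of~\cite{HKSS} more simply. We regard the
third of them, which has by far the longest proof, as the main one, but we
prove all three. No result on positional games is assumed.

\subsection{Our results}

Let $\NP_n$ be the family of non-planar graphs. Euler's formula gives
$\tau_E(\NP_n)\le 3n-5$ for large $n$, and it is shown in~\cite{HKSS} that
$\tau_E(\NP_n)>3n-28\sqrt n$. The following bound implies this.

\begin{theorem}\label{planar}
$$\tau_E(\NP_n)>3n-5\sqrt n-14.$$
\end{theorem}

Pairings and greedy linear forests are the tools of~\cite{HKSS}. We use a
single pairing on four fixed vertices, which removes one stage of their
strategy together with its choice of centers and its exceptional sets. The
bound of~\cite{AJSS}, where Avoider survives for $3n-26$ moves, is stronger.
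We do not reprove it, and we claim only brevity for our argument.

Next, let $\NC_n^2$ be the family of non-bipartite graphs. The second theorem
of~\cite{HKSS} states that $\tau_E(\NC_n^2)=n^2/8+\Theta(n)$.

\begin{theorem}\label{odd}
$$\frac{n^2}{8}+\frac n{12}\le\tau_E(\NC_n^2)\le\frac{n^2}{8}+\frac{n+1}2.$$
\end{theorem}

For the upper bound we repeat the argument of~\cite{HKSS}, which is already
short. For the lower bound we keep their idea of making Enforcer's edges fall
inside a color class, but we maintain one bipartition in place of a merging
family of them.

Finally, let $\cD_n$ be the family of graphs without isolated vertices, and let
$\cT_n$ be the family of connected spanning graphs. Put
$$N=\binom{n-1}{2},\qquad L=\lfloor\log_3 n\rfloor .$$
The main theorem of~\cite{HKSS} states that $\tau_E(\cD_n)$ and $\tau_E(\cT_n)$
are both $N/2+\Theta(\log n)$. Its proof places the logarithmic term between
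$(\frac14-o(1))\ln n$ and $2\log_2n+1$. We improve both ends.

\begin{theorem}\label{main}
$$\frac{N+L}{2}+1\le\tau_E(\cD_n)\le\tau_E(\cT_n)\le\frac{N+\log_2n}{2}+2.$$
\end{theorem}

In~\cite{HKSS}, Avoider uses parity to push up Enforcer's average degree on the
isolated vertices. He tracks a parity for each such vertex, and his choices
depend on the fractional part of the average, which leads to five cases. We
also use parity and averaging, but our Avoider has just one rule: he gives up
the two least loaded vertices at once. Since $\binom{k+2}{2}-\binom k2$ is odd,
the parity then always works in his favor.

On Enforcer's side we borrow from~\cite{HKSS} the preference for edges inside
Avoider's components, and a halving argument, similar in spirit to the box game
of Chv\'atal and Erd\H os~\cite{CE}. The simplification is that only isolated
vertices need attention, because all other cuts are too large to matter.

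These proofs also yield the following refinement, which is not needed for
Theorem~\ref{main}. It leaves two possible values for the duration, and it
answers Question~4 of~\cite{HKSS}. We know of no earlier answer.

\begin{theorem}\label{sharp}
$$\tau_E(\cD_n)=\tau_E(\cT_n)\le\frac{N+L+5}{2}.$$
\end{theorem}

Throughout, $n$ is sufficiently large. The words \emph{isolated} and
\emph{component} always refer to Avoider's current graph. We often use the fact
that on Avoider's turn the number of claimed edges is even, and half of them
are his. If the board is exhausted while Avoider follows one of the strategies
below, then he has won; we ignore this case when proving lower bounds. All our
upper bounds are below $\frac12\binom n2$, so the board lasts long enough for
them.

\section{The strategies}

\subsection{Staying planar}

\emph{Proof of Theorem~\ref{planar}.}
Fix four vertices $a_1,a_2,b_1,b_2$. For every other vertex $v$, form the pairs
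$\{va_1,va_2\}$ and $\{vb_1,vb_2\}$. In his first $2(n-4)$ moves Avoider takes
one edge from each pair. To do so, he answers an Enforcer edge in a previously
untouched pair with its partner, and otherwise plays in any untouched pair.
Let $V_{ij}$ be the set of vertices that he has joined to $a_i$ and $b_j$. He
then claims edges inside these four sets for as long as he can while each set
spans a union of disjoint paths.

His graph stays planar. Indeed, draw a square with corners $a_1,b_1,a_2,b_2$ in
this order. Place $V_{ij}$, one path after another, on a short segment that
crosses the side $a_ib_j$ perpendicularly at its midpoint. Then all edges can be
drawn straight without crossings. In particular, when Avoider is to move and
cannot continue, each player has at most $3n-6$ edges.

At that moment let $V_{ij}$ consist of $p_{ij}$ paths, counting single vertices
as paths, and let $p=\sum p_{ij}$. Choose one end of each path. The chosen
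vertices of $V_{ij}$ form a clique in Enforcer's graph, so by convexity
$$3n-6\ge\sum_{i,j}\binom{p_{ij}}2\ge\frac{p^2}{8}-\frac p2 .$$
Hence $p<5\sqrt n+2$, and Avoider has made $3(n-4)-p>3n-5\sqrt n-14$ moves.
\hfill$\Box$

\subsection{Odd cycles}

\emph{Proof of Theorem~\ref{odd}.}

\paragraph{Enforcer's strategy.}
Whenever possible, Enforcer claims an edge whose ends are joined by an odd path
of Avoider. Otherwise he claims any edge, which we call \emph{spare}. After a
spare edge, Avoider must merge two components or close an odd cycle.

Suppose that Avoider's graph is bipartite after his $t$th move. He has made at
most $n-1$ merges, including his first move, so there are at most $n-2$ spare
edges. All other claimed edges cross his bipartition. Thus
$2t-1\le n^2/4+n-2$, which gives the upper bound.

\paragraph{Avoider's strategy.}
Avoider maintains a partition $X\cup Y\cup S$ of the vertices, with all of them
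initially in $S$, and claims only $X$--$Y$ edges. Call an Enforcer edge
\emph{wasted} if it lies inside $X$ or inside $Y$. While $|S|\ge4$, Avoider
updates the partition as follows.
\begin{enumerate}
\item[(a)] If Enforcer claims an edge with one or two ends in $S$, Avoider moves
these ends out of $S$ so that the edge becomes wasted. He moves equally many
further vertices of $S$ to the opposite side.
\item[(b)] If he is then to move and no $X$--$Y$ edge is free, he moves one
vertex of $S$ to each side.
\end{enumerate}
These rules keep $|X|=|Y|$ and keep all edges meeting $S$ free. Rule (b)
therefore leaves an odd number of free $X$--$Y$ edges, with Avoider to move. If
Enforcer keeps claiming such edges, Avoider gets the last one. So Enforcer
wastes an edge between any two applications of (b).

Let $w$ be the number of wasted edges when first $|S|\le3$. Rule (a) was
applied at most $w$ times and rule (b) at most $w+1$ times, so
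$n-3\le4w+2(w+1)$. Avoider now distributes the rest of $S$ so that $|X|$ and
$|Y|$ differ by at most one, and claims $X$--$Y$ edges until none is free on his
turn. By then at least $\lfloor n^2/4\rfloor+w$ edges are claimed. Hence
$$\tau_E(\NC_n^2)\ge\frac12\left(\left\lfloor\frac{n^2}4\right\rfloor
+\frac{n-5}{6}\right)+1>\frac{n^2}8+\frac n{12}.\eqno\Box$$

\subsection{Connectivity and minimum degree}

\emph{Proof of Theorem~\ref{main}.}
The middle inequality holds because $\cT_n\subseteq\cD_n$.

\paragraph{Avoider's strategy.}
Avoider keeps a set $S$ of vertices, whose initial size is the odd one of $n$
and $n-1$. He claims arbitrary edges disjoint from $S$. Say that he is
\emph{stuck} if it is his turn and no such edge is free; this is the case at the
start. Whenever he is stuck and $|S|\ge3$, he assigns each Enforcer edge meeting
$S$ to one of its ends in $S$, and removes from $S$ the two vertices with the
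fewest assigned edges. If he is still stuck, he repeats this.

For odd $m\le n$, let $e_m$ be the number of Enforcer edges meeting $S$ when
Avoider is stuck with $|S|=m$. At that moment exactly $\binom{n-m}2+e_m$ edges
are claimed, and this number is even. Since $\binom{k+2}2-\binom k2$ is odd,
$e_{m+2}-e_m$ is odd.

Consider the step from $|S|=m+2$ to $|S|=m$. The edges assigned to the $m$
remaining vertices are all counted by $e_m$. So one of these vertices, and
therefore each of the two removed vertices, has at most $\lfloor e_m/m\rfloor$
assigned edges. Thus $e_{m+2}-e_m\le2\lfloor e_m/m\rfloor$, and as the left side
is odd,
\begin{equation}\label{rec}
e_{m+2}\le e_m+2\lfloor e_m/m\rfloor-1 .
\end{equation}

Suppose that $3m\le n$ and $e_m<(q+1)m$ for an integer $q$. Then (\ref{rec})
gives $e_{m+2}\le e_m+2q-1<(q+1)(m+2)$, so the same estimate applies again.
After $m$ such steps we have $e_{3m}<(q+1)m+(2q-1)m=3qm$. In other words,
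$$\left\lfloor\frac{e_{3m}}{3m}\right\rfloor\le
\left\lfloor\frac{e_m}{m}\right\rfloor-1 .$$
Applying this for $m=1,3,\dots,3^{L-1}$ and using $e_{3^L}\ge0$, we get
$e_1\ge L$. So when Avoider is stuck with $|S|=1$, he has made
$(N+e_1)/2\ge(N+L)/2$ moves and still has an isolated vertex. This proves the
lower bound.

\paragraph{Enforcer's strategy.}
Here \emph{degree} means degree in Enforcer's graph. Enforcer follows the first
of these rules that applies.
\begin{enumerate}
\item[(R1)] Claim an edge inside a component.
\item[(R2)] Claim an edge between two non-isolated vertices.
\item[(R3)] Choose an isolated vertex of smallest degree, and claim an edge from
it to a non-isolated vertex.
\end{enumerate}
After each use of (R3), Avoider's next move must destroy an isolated vertex.
Hence after $j$ uses and Avoider's replies there are at least $j+2$ non-isolated
vertices, while each isolated vertex has degree at most $j$. So (R3) can always
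be carried out when it is needed.

The first rule alone disposes of graphs without isolated vertices.

\begin{lemma}\label{cut}
Suppose that Enforcer follows {\rm(R1)} whenever he can. If after Avoider's
$t$th move his graph is disconnected and has no isolated vertex, then
$2t-1\le N$.
\end{lemma}

\emph{Proof.}
Any component has between $2$ and $n-2$ vertices, so at least $2(n-2)$ edges of
$K_n$ leave it. None of them is Avoider's. Whenever Enforcer claimed one of
them, (R1) was unavailable, so Avoider's next move merged two components.
Avoider has made at most $n-2$ merges, including his first move. So Enforcer
owns at most $n-3$ of these edges, and at least $n-1$ are free. Thus
$2t-1\le\binom n2-(n-1)=N$. \hfill$\Box$

\medskip
It remains to bound the degree of an isolated vertex. Call a use of (R3) on a
vertex of degree $i$ an \emph{$i$-move}. Let $m_i$ be the number of isolated
vertices just before the first $i$-move; they all have degree exactly $i$. Each
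of the $m_{i+1}$ vertices still isolated at the first $(i+1)$-move has received
an $i$-move, and each $i$-move cost Avoider an isolated vertex. Therefore
$m_{i+1}\le m_i-m_{i+1}$, and so $m_i\le n/2^i$. If an isolated vertex has
degree $d\ge1$, then $m_{d-1}\ge1$, whence $d\le\log_2n+1$.

Now suppose that Avoider's graph is disconnected after his $t$th move. If it has
an isolated vertex, of degree $d$, then
\begin{equation}\label{count}
2t-1\le N+d\le N+\log_2n+1 .
\end{equation}
Otherwise $2t-1\le N$ by Lemma~\ref{cut}. In both cases
$t\le(N+\log_2n)/2+1$, which proves the upper bound. \hfill$\Box$

\subsection{The sharp bound}

\emph{Proof of Theorem~\ref{sharp}.}

\paragraph{The two games last equally long.}
We use a standard exchange argument. Let $t=\tau_E(\cD_n)$, and let play
continue until Avoider's $t$th move. Call a position \emph{good} if Enforcer can
ensure that no vertex is isolated at that time.

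Suppose that Enforcer can reach a good position by claiming $f$, and that
$g\ne f$ is a free edge inside a component. Then claiming $g$ is good as well.
Enforcer pretends that he has claimed $f$, and from then on lets the real edge
$f$ play the role of $g$. Avoider's real graph equals the pretended one, except
that $f$ may replace $g$. Both ends of $g$ were already non-isolated, so this
replacement creates no isolated vertex.

Hence Enforcer can stay in good positions while following (R1) whenever he can.
Since $2t-1>N$ by Theorem~\ref{main}, Lemma~\ref{cut} shows that Avoider's graph
is connected after his $t$th move. So $\tau_E(\cT_n)\le t$, and equality
follows.

\paragraph{From halving to thirds.}
Enforcer follows (R1)--(R3) as before, and we now take parity into account.
Fix $i$ such that an $(i+1)$-move occurs. Just before an $i$-move, let $k$ be
the number of non-isolated vertices, and let $h$ be the number of isolated
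vertices of degree $i+1$. The other isolated vertices have degree $i$, and no
claimed edge joins two isolated vertices. So exactly $\binom k2+i(n-k)+h$ edges
are claimed, and this number is odd. As
$$\binom k2-ik\equiv\left\lfloor\frac{k+i}2\right\rfloor
-\left\lfloor\frac i2\right\rfloor\pmod2,$$
the quantity $h-\lfloor(k+i)/2\rfloor$ has the same parity before all $i$-moves.
From one $i$-move to the next it grows by at most one. Hence it never grows.

Before the first $i$-move, $h=0$ and $k=n-m_i$. Before the last one,
$h\ge m_{i+1}-1$ and $k\le n-m_{i+1}-1$. Consequently
$m_{i+1}-1\le(m_i-m_{i+1})/2$, that is,
$$m_{i+1}-1\le\frac{m_i-1}{3}.$$
If an isolated vertex has degree $d\ge2$, then $m_{d-2}\ge2m_{d-1}\ge2$, and so
$3^{d-2}\le m_0-1<n$. Thus $d\le L+2$. By the first inequality in (\ref{count})
and Lemma~\ref{cut}, Avoider's graph can be disconnected after his $t$th move
only if $2t-1\le N+L+2$. This gives $\tau_E(\cT_n)\le(N+L+5)/2$. \hfill$\Box$

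\section{Concluding remarks and open problems}

By Theorems~\ref{main} and~\ref{sharp}, the common value of $\tau_E(\cD_n)$ and
$\tau_E(\cT_n)$ is $\lceil(N+L)/2\rceil+1$ or $\lceil(N+L)/2\rceil+2$. We have
not determined which value occurs for a given $n$.

In the non-bipartite game, the coefficient of the linear term is only confined
to the interval $[1/12,1/2]$. It is natural to ask whether
$(\tau_E(\NC_n^2)-n^2/8)/n$ converges, and if so, to what limit.

The perfect matching and Hamilton cycle games were proposed for study
in~\cite{HKSS}. In view of Theorem~\ref{sharp}, one may ask whether their
durations also coincide with those of the games for minimum degree one (with $n$
even) and minimum degree two, respectively.

\begin{thebibliography}{9}

\bibitem{AJSS}
V. Anuradha, C. Jain, J. Snoeyink and T. Szab\'o,
How long can a graph be kept planar?,
\emph{Electron. J. Combin.} 15 (2008), N14.

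\bibitem{BM}
J. Balogh and R. Martin,
On Avoider-Enforcer games, arXiv:1605.05706.

\bibitem{BS}
J. Bar\'at and M. Stojakovi\'c,
On winning fast in Avoider-Enforcer games,
\emph{Electron. J. Combin.} 17 (2010), R56.

\bibitem{CE}
V. Chv\'atal and P. Erd\H os,
Biased positional games,
\emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{HKSS}
D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o,
Fast winning strategies in Avoider-Enforcer games, arXiv:0806.0280 (2008).

\end{thebibliography}

\end{document}
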